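\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation and terminology}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\del}{\partial}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Id\`elic class field theory for 3-manifolds]{A short proof of id\`elic class field theory\\ for 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{id\`ele, reciprocity law, 3-manifold, branched cover, arithmetic topology}
\subjclass[2020]{Primary 57M12; Secondary 11R37}

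\begin{abstract}
We give a short proof of the global reciprocity law and the existence theorem of Niibo and Ueki for a closed 3-manifold $M$ with a very admissible link $\K$. Both are derived from the homology sequence of the pair $(M-L,V_S-L)$, where $L\subset S$ are finite sublinks of $\K$ and $V_S$ is a tubular neighborhood of $S$, by letting first $S$ and then $L$ exhaust $\K$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a simpler proof of the two main theorems of the id\`elic class field theory for 3-manifolds due to Niibo and Ueki \cite{NU}. The definitions, hypotheses and conclusions are theirs, but none of their results is assumed.

Fix a closed, connected, oriented 3-manifold $M$ and a \emph{very admissible link} $\K$ in it (Section 2), which takes the place of the set of primes. The \emph{id\`ele group} $I_{M,\K}$ is a restricted product of the homology groups of the tori around the components of $\K$. It comes with two homomorphisms
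\[
H_2(M,\K)\xrightarrow{\ \Delta\ } I_{M,\K}\xrightarrow{\ \wt\rho\ }\Gal(M,\K)^{\ab}=\varprojlim_L H_1(M-L),
\]
where $L$ ranges over the finite sublinks of $\K$. The \emph{id\`ele class group} $C_{M,\K}$ is the cokernel of $\Delta$. The first theorem corresponds to Artin's reciprocity law.

\medskip\noindent
\textbf{Theorem \ref{reciprocity}} (The global reciprocity law)\textbf{.}
\emph{The map $\wt\rho$ induces an isomorphism $\rho_{M,\K}:C_{M,\K}\to\Gal(M,\K)^{\ab}$ which agrees with the local reciprocity map at every component of $\K$. If $h:N\to M$ is a finite abelian cover branched over a finite sublink of $\K$, then $\rho_{M,\K}$ identifies $C_{M,\K}/h_*(C_{N,h^{-1}(\K)})$ with $\Gal(h)$.}

\medskip
The second describes the \emph{norm groups} $h_*(C_{N,h^{-1}(\K)})$ by means of two topologies on $C_{M,\K}$.

\medskip\noindent
\textbf{Theorem \ref{existence}} (The existence theorem)\textbf{.}
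\emph{A finite abelian cover of $M$ branched over a finite sublink of $\K$ is determined up to isomorphism by its norm group. The norm groups are exactly the subgroups of finite index that are open in the standard topology, and also exactly the subgroups that are open in the norm topology.}

\medskip
The main difficulty is the passage from finite links to $\K$. In \cite{NU} one starts from the exact sequences $H_2(M,L)\to H_1(\del V_L)\to H_1(M-L)$. Their first terms form a direct system and their last terms an inverse system, so one cannot simply take a limit. We give the two roles of $L$ to two different links: we delete a link $L$, and we allow boundaries on a larger link $S$. The homology sequence of $(M-L,V_S-L)$ is then a direct system in $S$ and an inverse system in $L$. By excision, its relative term does not depend on $L$, and so both limits preserve exactness. The limit over $S$ computes the analogues of the ray class groups, which control the finite covers, and the subsequent limit over $L$ gives the isomorphism $\rho_{M,\K}$.

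The paper is laid out as follows. In Section 2, we recall very admissible links and state the classical facts we use. In Section 3, we define the id\`eles and prove the reciprocity law. In Section 4, we deduce the existence theorem for both topologies. In Section 5, we compare the proof with the original one and comment on the hypothesis on $\K$.

The subject goes back to Sikora (see \cite[Section 1]{NU}). Niibo \cite{Ni} proved the reciprocity law for integral homology spheres, taking $\Ker\wt\rho$ as the definition of the principal id\`eles. The map $\Delta$ and the general theorems are from \cite{NU}; see also \cite[Chapter 7]{Mo}. Mihara \cite{Mi} built a cohomological theory, including ray class groups, under the stronger hypothesis that $\K$ is stably generic. Links obeying the Chebotarev law satisfy both hypotheses (see \cite[Section 1.2]{GUW}). Treating ray class groups first and then passing to the limit is a classical procedure for number fields (cf.\ \cite[Chapter VI]{Ne}). The ideas that we keep from \cite{NU} are listed in Subsection \ref{comparison}.

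\begin{nota}
Homology is singular, with coefficients in $\Z$. The letter $K$ stands for a component of $\K$, and $L$ and $S$ stand for finite, possibly empty, sublinks of $\K$. We write $X_L=M-L$. Covers are connected, and ``branched over $L$'' means ``unbranched outside $L$''. The deck group of a Galois cover $h$ is $\Gal(h)$. Base points do not affect the isomorphism classes of Galois covers, so we omit them.
\end{nota}

\section{Very admissible links}

In this section, we fix the setting and collect what is needed from topology.

A \emph{link} $\K$ in $M$ is a union of finitely or countably many disjoint tame knots, which may accumulate. Each component $K$ is the core of a tube $V_K\cong S^1\times D^2$. Shrinking the tubes radially induces isomorphisms on all the homology groups below. Thus, whenever finitely many components are under discussion, we take their tubes to be disjoint, and we write $V_S=\bigsqcup_{K\subset S}V_K$.

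If $h:N\to M$ is a finite cover branched over some $L$, then $N$ is a closed, connected, oriented 3-manifold and $h^{-1}(\K)$ is a link in $N$. The preimage of a thin tube $V_K$ is a disjoint union of tubes $V_J$ around the components $J$ of $h^{-1}(K)$.

\begin{defn}[{\cite[Definition 2.1]{NU}}]
A link in $M$ is \emph{admissible} if the classes of its components generate $H_1(M)$. A link $\K$ is \emph{very admissible} if $h^{-1}(\K)$ is admissible in $N$ for every finite cover $h:N\to M$ branched over a finite sublink of $\K$.
\end{defn}

Taking $h=\mathrm{id}$ shows that a very admissible link is admissible. Since $H_1(M)$ is finitely generated, all sufficiently large finite sublinks of an admissible link are admissible.

Apart from the basic properties of homology, we use three classical facts.

\smallskip
(A) \emph{Sierpi\'nski's theorem} \cite[Theorem 6.1.27]{En}: if a compact connected Hausdorff space is a countable disjoint union of closed sets, then at most one of them is non-empty. Hence each singular simplex of $\K$ lies in one component. The chain complex of $(M,\K)$ is therefore the direct limit of those of the pairs $(M,S)$, and
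\[
H_2(M,\K)=\varinjlim_S H_2(M,S).
\]

(B) \emph{Poincar\'e duality} \cite[Theorem 3.30]{Ha}: the intersection number gives an isomorphism $H_2(M)\cong H^1(M)=\Hom(H_1(M),\Z)$.

\smallskip
(C) \emph{The Galois correspondence} (\cite[Section 1.3]{Ha}, together with Fox completion \cite{Fo}): for fixed $L$, the assignment
\[
(h:N\to M)\longmapsto A_L(h):=h_*\bigl(H_1(N-h^{-1}(L))\bigr)
\]
is a bijection from the isomorphism classes of finite abelian covers branched over $L$ to the subgroups of finite index in $H_1(X_L)$. The monodromy induces an isomorphism $H_1(X_L)/A_L(h)\cong\Gal(h)$.

\section{The global reciprocity law}

In this section, we express $I_{M,\K}$, $\wt\rho$ and $\Delta$ through the pairs $(M-L,V_S-L)$, and then prove the reciprocity law.

\subsection{Local theory}
We identify $H_1(\del V_K)$ with $H_1(V_K-K)$. The inclusion into $V_K$ gives a split exact sequence
\[
0\to\langle\mu_K\rangle\to H_1(V_K-K)\xrightarrow{\ v_K\ }H_1(V_K)\to0,
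\]
where $\mu_K$ is a meridian; a splitting is given by a longitude $\lambda_K$. The \emph{local reciprocity map} is the Hurewicz isomorphism from $H_1(\del V_K)$ to the deck group $\Gal(\wt{\del V_K}/\del V_K)$ of the universal cover.

\subsection{Definitions}
The \emph{id\`ele group} is
\[
I=I_{M,\K}:=\Bigl\{(a_K)_K\in\prod_K H_1(V_K-K)\Bigm| v_K(a_K)=0\text{ for all but finitely many }K\Bigr\}.
\]
It has the subgroups $U:=\prod_K\langle\mu_K\rangle$ and $U^L:=\prod_{K\not\subset L}\langle\mu_K\rangle$, where the elements of $U^L$ have component $0$ along $L$. Applying $v_K$ at each $K\not\subset L$, we get
\begin{equation}\label{direct}
I/U^L=\bigoplus_{K\subset L}H_1(V_K-K)\oplus\bigoplus_{K\not\subset L}H_1(V_K)=\varinjlim_{S\supset L}H_1(V_S-L).
\end{equation}
Since $I=U\oplus\bigoplus_K\langle\lambda_K\rangle$ and $U=\varprojlim_L U/U^L$, we also have
\begin{equation}\label{inverse}
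I=\varprojlim_L I/U^L.
\end{equation}

Let $X_L^{\ab}\to X_L$ be the maximal abelian cover. Using the Hurewicz isomorphisms, we write
\[
\Gal(M,\K)^{\ab}:=\varprojlim_L\Gal(X_L^{\ab}/X_L)=\varprojlim_L H_1(X_L).
\]
By \eqref{direct}, the inclusions $V_S-L\subset X_L$ induce a map $\rho_L:I/U^L\to H_1(X_L)$, which we also regard as a map on $I$. It sends $(a_K)_K$ to the sum of the images of the $a_K$. We put $\wt\rho:=\varprojlim_L\rho_L:I\to\Gal(M,\K)^{\ab}$.

For $L\subset S$, the retraction of $V_S$ onto $S$ and the excision of $L$ show that inclusions induce isomorphisms
\begin{equation}\label{excision}
H_n(M,S)\xrightarrow{\ \cong\ }H_n(M,V_S)\xleftarrow{\ \cong\ }H_n(M-L,V_S-L).
\end{equation}
So the boundary map of the last pair is a map $\del_{S,L}:H_2(M,S)\to H_1(V_S-L)$. Enlarging $S$ or removing components from $L$ gives an inclusion of pairs, and the maps $\del_{S,L}$ commute with these inclusions. By (A), \eqref{direct} and \eqref{inverse}, we may therefore define
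\[
\Delta_L:=\varinjlim_S\del_{S,L}:H_2(M,\K)\to I/U^L,\qquad
\Delta:=\varprojlim_L\Delta_L:H_2(M,\K)\to I.
\]
For $x\in H_2(M,S)$, the components of $\Delta(x)$ along $S$ are those of $\del_{S,S}(x)\in H_1(\del V_S)$. Thus $\Delta$ is the map of \cite[Subsection 5.2]{NU}. The \emph{principal id\`ele group} is $P=P_{M,\K}:=\Img\Delta$, and the \emph{id\`ele class group} is $C=C_{M,\K}:=I/P$.

\subsection{The global reciprocity law}
Both main theorems rest on the next lemma.

\begin{lem}\label{key}
Suppose that $\K$ is admissible. For every $L$, the sequence
\[
H_2(M,\K)\xrightarrow{\ \Delta_L\ }I/U^L\xrightarrow{\ \rho_L\ }H_1(X_L)\to0
\]
is exact; that is, $\rho_L:I\to H_1(X_L)$ is onto with kernel $P+U^L$. If $L$ is admissible, then $\Delta_L$ is moreover injective.
\end{lem}

\begin{proof}
Let $S\supset L$ be admissible. By \eqref{excision}, the homology sequence of $(M-L,V_S-L)$ reads
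\[
H_2(X_L)\xrightarrow{\ j_2\ }H_2(M,S)\xrightarrow{\ \del_{S,L}\ }H_1(V_S-L)\to H_1(X_L)\xrightarrow{\ j_1\ }H_1(M,S),
\]
where $j_n$ is the composite $H_n(X_L)\to H_n(M)\to H_n(M,S)$.

As $H_1(S)\to H_1(M)$ is onto, $H_1(M)\to H_1(M,S)$ is zero, so $j_1=0$. A 2-cycle in $X_L$ has intersection number $0$ with each component of $L$. If $L$ is admissible, such a cycle is therefore null-homologous in $M$ by (B), so $j_2=0$. Now take the direct limit over $S$, which preserves exactness.
\end{proof}

\begin{thm}\label{exact}
If $\K$ is admissible, then the following sequence is exact:
\[
0\to H_2(M,\K)\xrightarrow{\ \Delta\ }I_{M,\K}\xrightarrow{\ \wt\rho\ }\Gal(M,\K)^{\ab}\to0.
\]
\end{thm}

\begin{proof}
We may take the inverse limits over admissible $L$ only. Given $g=(g_L)_L$ in $\Gal(M,\K)^{\ab}$, let $F_L\subset I/U^L$ be the fiber of $\rho_L$ over $g_L$. By Lemma \ref{key}, $F_L$ is non-empty and $H_2(M,\K)$ acts simply transitively on it by translation. The transition maps between the $F_L$ are equivariant, hence bijective. By \eqref{inverse}, $\wt\rho^{\,-1}(g)=\varprojlim_L F_L$, so this set is also non-empty with a simply transitive action of $H_2(M,\K)$. This is the asserted exactness.
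\end{proof}

From here to the end of Section 4, $\K$ is very admissible. For a finite cover $h:N\to M$ branched over a finite sublink of $\K$, we write $I_N$, $P_N$, $C_N$ for the groups of $(N,h^{-1}(\K))$. Since $h$ maps $(V_J,V_J-J)$ to $(V_K,V_K-K)$ for each component $J$ of $h^{-1}(K)$, it induces the \emph{norm map}
\[
h_*:I_N\to I,\qquad (b_J)_J\mapsto\Bigl(\sum_{J\subset h^{-1}(K)}h_*(b_J)\Bigr)_K.
\]
By the functoriality of homology,
\begin{equation}\label{natural}
\rho_L\circ h_*=h_*\circ\rho_{h^{-1}(L)}\quad\text{for every }L.
\end{equation}
Theorem \ref{exact} then gives $h_*(P_N)\subset P$, so $h_*$ descends to a map $C_N\to C$.

\begin{thm}[The global reciprocity law; {\cite[Theorem 5.4]{NU}}]\label{reciprocity}
The map $\wt\rho$ induces an isomorphism $\rho_{M,\K}:C_{M,\K}\to\Gal(M,\K)^{\ab}$ with the two properties below.

{\rm(i)} If $h:N\to M$ is a finite abelian cover branched over a finite sublink $L$ of $\K$, then $\rho_{M,\K}$ followed by the projection to $\Gal(h)$ induces
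\[
C_{M,\K}/h_*(C_{N,h^{-1}(\K)})\cong\Gal(h).
\]

{\rm(ii)} For every component $K$ of $\K$, the square
\[
\xymatrix{
H_1(\del V_K)\ar[r]^-{\cong}\ar[d]&\Gal(\wt{\del V_K}/\del V_K)\ar[d]\\
C_{M,\K}\ar[r]^-{\rho_{M,\K}}&\Gal(M,\K)^{\ab}}
\]
commutes. Its vertical arrows come from the inclusion of the $K$-th factor into $I_{M,\K}$ and from the inclusions $\del V_K\subset X_L$.
\end{thm}

\begin{proof}
The isomorphism is given by Theorem \ref{exact}. On the $K$-th factor, each $\rho_L$ is induced by $\del V_K\subset X_L$, so (ii) is the naturality of the Hurewicz map.

For (i), choose one component $J$ over each $K\not\subset L$. The cover $V_J\to V_K$ is unbranched, so a meridian disk lifts and $h_*(\mu_J)=\pm\mu_K$. Hence $U^L\subset h_*(I_N)$, and $P+h_*(I_N)$ contains $\Ker\rho_L=P+U^L$. As $h^{-1}(\K)$ is admissible, $\rho_{h^{-1}(L)}$ is onto by Lemma \ref{key}, and \eqref{natural} shows that $\rho_L$ maps $P+h_*(I_N)$ onto $A_L(h)$. Thus
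\begin{equation}\label{norm}
P+h_*(I_N)=\rho_L^{-1}(A_L(h)).
\end{equation}
Since $\rho_L$ is onto, it induces $C/h_*(C_N)\cong H_1(X_L)/A_L(h)$, which is $\Gal(h)$ by (C).
\end{proof}

\section{The two topologies and the existence theorem}

In this section, we recall the two topologies on $C$ and deduce the existence theorem from \eqref{norm}.

Give each $\langle\mu_K\rangle\cong\Z$ the group topology defined by its subgroups of finite index. The restricted product topology on $I$ is the group topology for which $U=\prod_K\langle\mu_K\rangle$, with the product topology, is an open subgroup. In other words, the subgroups $mU+U^L$, for all $m\geq1$ and all $L$, form a base of neighborhoods of $0$. The quotient topology on $C$ is the \emph{standard topology}.

A \emph{norm group} is a subgroup $h_*(C_N)$ of $C$, where $h:N\to M$ is a finite abelian cover branched over a finite sublink of $\K$. The \emph{norm topology} is the group topology on $C$ in which the finite intersections of norm groups form a base of neighborhoods of $0$.

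\begin{thm}[The existence theorem; {\cite[Theorem 7.4]{NU}}]\label{existence}
Sending $h$ to $h_*(C_{N,h^{-1}(\K)})$ is a bijection from the isomorphism classes of finite abelian covers $h:N\to M$ branched over finite sublinks of $\K$ to the subgroups of $C_{M,\K}$ that have finite index and are open in the standard topology. These subgroups are precisely the subgroups that are open in the norm topology.
\end{thm}

\begin{proof}
Norm groups have finite index by Theorem \ref{reciprocity}. Let $H$ be any subgroup of finite index $n$ in $C$, and let $\wt H$ be its preimage in $I$. Then $\wt H$ contains $nU$ and $P$, so
\begin{align*}
&H\text{ is open in the standard topology}\\
&\quad\iff \wt H\supset P+U^L\text{ for some }L\\
&\quad\iff \wt H=\rho_L^{-1}(A)\text{ for some }L\text{ and some }A\text{ of finite index in }H_1(X_L)\\
&\quad\iff H\text{ is a norm group.}
\end{align*}
The second equivalence is Lemma \ref{key}, and the third is (C) with \eqref{norm}.

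If $h$ and $h'$ have the same norm group, choose $L$ containing both branch loci. Applying $\rho_L$ to \eqref{norm} gives $A_L(h)=A_L(h')$, so $h\cong h'$ by (C). This proves the first assertion.

In any topological group, the open subgroups of finite index are closed under finite intersections and under passing to larger subgroups. By the first assertion, the same is true of the norm groups. A subgroup is therefore open in the norm topology if and only if it is a norm group.
\end{proof}

\section{Remarks}

\subsection{Comparison with the original proof}\label{comparison}
Our point of comparison is the proof in \cite{NU}, which is the source cited for these results in the later papers \cite{NU2,Ta,GUW}. We keep four ideas from it: the use of Sierpi\'nski's theorem, the use of the intersection form against a finite admissible sublink, the deduction of Theorem \ref{reciprocity}\,(i) from $\Ker\rho_L=P+U^L$, and the reduction of the existence theorem to the Galois correspondence for each $L$.

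What changes is the middle of the argument, which in \cite{NU} has three separate parts.
\begin{itemize}
\item The equality $P=\Ker\wt\rho$ is proved by constructing a relative class over one finite link and checking it over every larger one by an argument with chains \cite[Theorem 5.3]{NU}.
\item The kernel of $\rho_L$ is then computed from a Mayer--Vietoris sequence and a further inverse limit \cite[Lemma 5.7]{NU}.
\item A system of auxiliary groups and a Mittag-Leffler argument supply the surjectivity onto $\varprojlim_L H_1(X_L)$ and a presentation of $C$, through which its open subgroups are studied \cite[Section 6]{NU}.
\end{itemize}
Lemma \ref{key} and its limit, Theorem \ref{exact}, replace all three. The separate treatment of the norm topology by composite covers \cite[Section 7]{NU} is not needed either. We also obtain the injectivity of $\Delta$ for an admissible link in any $M$; in \cite{NU} it is noted for rational homology spheres.

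\subsection{The hypothesis on the link}
Theorem \ref{exact} needs only an admissible link, as was observed for the equality $P=\Ker\wt\rho$ in \cite[Section 2]{NU2}. The remaining proofs use the admissibility of $h^{-1}(\K)$ only for abelian $h$.

Some condition on covers is necessary, even for $M=S^3$. Let $\K\subset S^3$ be a finite or infinite link with at least two components and with all linking numbers zero. Let $h:N\to S^3$ be the double cover whose branch locus is a two-component sublink $L=K_1\cup K_2$. The preferred longitudes of all components of $\K$ vanish in $H_1(X_L)=\langle\mu_{K_1}\rangle\oplus\langle\mu_{K_2}\rangle$, and the image of $h_*$ in $H_1(\del V_{K_i})$ is generated by $2\mu_{K_i}$ and the preferred longitude. Hence $\rho_L(h_*(I_N))=2H_1(X_L)$. We still have $\Ker\rho_L\subset P+h_*(I_N)$, so the image of $h_*(I_N)$ in $C$ has index $4$, whereas $\Gal(h)$ has order $2$. Thus the weaker hypothesis suggested in \cite[Remark 5.9]{NU}, which is vacuous for integral homology spheres, is not sufficient. This does not affect the main theorems of \cite{NU}.

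\end{document}
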